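\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Isoperimetric profile for small volumes]{The isoperimetric profile for small volumes in 3-dimensional pseudohermitian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric profile, pseudohermitian geometry, Tanaka-Webster curvature, pseudohermitian torsion, Pansu sphere}

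\begin{abstract}
We determine the first three terms of the isoperimetric profile of a closed pseudohermitian 3-manifold at small volumes. The second term is given by the maximum of the Webster curvature. The third is an explicit multiple of the power $3/2$ of the torsion and has no Riemannian counterpart. We deduce the pseudohermitian analogue of Druet's local isoperimetric inequality and locate the points where small isoperimetric regions concentrate. No regularity of these regions is assumed.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

On a closed Riemannian manifold, the isoperimetric problem for small volumes is governed by the scalar curvature. Druet \cite{D} proved that a strict upper bound on it gives the isoperimetric inequality of the model space for small sets. Nardulli \cite{N} described the small isoperimetric regions and expanded the isoperimetric profile. In this paper we find the corresponding expansion for an arbitrary closed pseudohermitian 3-manifold.

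We first fix the notation. Let $(M,J,\theta)$ be a closed, connected, smooth, strictly pseudoconvex pseudohermitian 3-manifold. We use the Levi metric $\frac12d\theta(\cdot,J\cdot)$ and the volume $V=\int\frac12\theta\wedge d\theta$. The perimeter $P(\Omega)$ is the supremum of $\int_\Omega\dv Z\,dV$ over smooth horizontal vector fields with $|Z|\le1$. For a smooth domain it is the $p$-area of the boundary. The isoperimetric profile is
\[
I(v):=\inf\{P(\Omega):V(\Omega)=v\}.
\]
We write $W$ for the Tanaka-Webster curvature and $|A|=|A_{11}|$ for the norm of the torsion. They are normalized as in \cite{CYZ}, so that $W=2$ on the standard sphere.

The Heisenberg group $\HH=\mathbb C\times\mathbb R$ carries the contact form $\theta_0=dt+x\,dy-y\,dx$ and the dilations $D_\lambda(z,t)=(\lambda z,\lambda^2t)$. Its perimeter and volume are denoted by $P_0$ and $|\cdot|$. Write $z=re^{i\varphi}$ and let
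\[
B=\{r<2,\ |t|<\tau(r)\},\qquad \tau(2\sin\tfrac s2)=\pi-s+\sin s\quad(0\le s\le\pi).
\]
Then $P_0(B)=8\pi^2$ and $|B|=6\pi^2$. The left translates of the sets $D_\lambda B$ are the Pansu balls. Put $c_0=8\pi^2(6\pi^2)^{-3/4}$. We rely on the following solution of Pansu's conjecture, which is Theorem 1.1 in the recent preprint \cite{CKL} of Chen, Kao and Lien. See \cite{EM} for the Riemannian Heisenberg space.

\begin{theoremA}
If $E\subset\HH$ and $0<|E|<\infty$, then
\[
\Def(E):=P_0(E)-c_0|E|^{3/4}\ge0.
\]
Equality holds only if $E$ is a Pansu ball up to a null set.
\end{theoremA}

Our main result is stated in terms of the two numbers
\[
W_0:=\max_MW,\qquad A_0:=\max\{|A(p)|:W(p)=W_0\}.
\]

\begin{theorem}\label{main}
Write $v=6\pi^2\eps^4$. As $v\to0$ we have
\begin{equation}\label{expansion}
I(v)=c_0v^{3/4}\Big(1-\frac12W_0\,\eps^2-\frac{\sqrt\pi}{6}A_0^{3/2}\eps^3+o(\eps^3)\Big).
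\end{equation}
Isoperimetric regions of volume $v$ have diameter $O(\eps)$. As $v\to0$, they accumulate only at points where $W=W_0$ and $|A|=A_0$.
\end{theorem}

The following consequences are immediate.

\begin{corollary}
(a) If $W<0$ on $M$, then $P(\Omega)>c_0V(\Omega)^{3/4}$ for every set of sufficiently small positive volume.

(b) If $W\le0$ on $M$ and $A\ne0$ at some zero of $W$, then $I(v)<c_0v^{3/4}$ for all small $v$.

(c) If $W$ is constant, then the torsion vanishes identically if and only if $I(v)=c_0v^{3/4}(1-\frac12W\eps^2+o(\eps^3))$.
\end{corollary}

Existence of isoperimetric regions in contact manifolds and a non-sharp inequality for small volumes are due to Galli and Ritor\'e \cite{GR}. Chanillo and Yang \cite{ChY} proved isoperimetric inequalities under curvature assumptions in the torsion free case. The volume of small metric balls was expanded in \cite{BBL}. As far as we know, neither correction term in (\ref{expansion}) had been obtained for general $M$. The stability estimates for $B$ in \cite{FLM} and \cite{MMP} concern sets inside a vertical cylinder and certain $C^2$-small normal graphs, respectively. They do not cover the sets that occur here.

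In Section 2 we show that small isoperimetric regions converge to $B$ in suitable coordinates. In Section 3 we calibrate $\partial B$ away from its two poles. A set at distance $\delta$ from $B$ is described to first order by a function $h$ on the circle, which records the displacement of the characteristic curves. Its deficit is bounded below by $\delta^3$ times the energy of the blow-ups at the poles.

In Section 4 we bound this energy from below in terms of $h$. In Section 5 we show that the bound is attained by opening each pole into a singular segment. The torsion contributes a term of order $\eps^2\delta$, linear in $h$. Balancing it against the cubic energy produces the exponent $3/2$, and this is done in Section 6. The coordinates are constructed in the Appendix.

\section{Small isoperimetric regions}

We give $z$ weight 1 and $t$ weight 2, and put $\|(z,t)\|=|z|+|t|^{1/2}$. The next lemma is proved in the Appendix.

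\begin{lemma}\label{normal}
For each $p\in M$ there is a contact embedding $\Phi_p$ of a fixed neighborhood of $0\in\HH$ into $M$, with $\Phi_p(0)=p$, in which the volume and perimeter measures are
\[
dV=(1+4U+O(\|x\|^4))\,dx,\qquad dP=(1+3U+O(\|x\|^4))\,dP_0.
\]
Here $U=U_2+U_3$, where $U_3$ is a homogeneous polynomial of weight 3 and
\[
U_2=-\tfrac18W(p)|z|^2+\re(\beta_pz^2),\qquad|\beta_p|=\tfrac12|A(p)|.
\]
All bounds, including those on the derivatives of $\Phi_p$, are uniform in $p$.
\end{lemma}

For compactness and lower semicontinuity of sets of finite perimeter we refer to \cite{GN}, \cite{GR}. By $\partial\Omega$ we mean the set of points all of whose neighborhoods meet both $\Omega$ and its complement in positive measure. Carnot-Carath\'eodory balls are denoted by $B_\varrho(x)$.

\begin{proposition}\label{conv}
Let $\Omega_j$ be isoperimetric regions of volume $6\pi^2\eps_j^4\to0$. Along a subsequence there are points $p_j$ and uniformly bounded sets $\tilde E_j\subset\HH$ with $\Omega_j=\Phi_{p_j}(D_{\eps_j}\tilde E_j)$, such that $\tilde E_j\to B$ in $L^1$, $\partial\tilde E_j\to\partial B$ in the Hausdorff distance, and $P_0(\tilde E_j)\to8\pi^2$. Moreover
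\begin{equation}\label{density}
|B_\varrho(x)\cap\tilde E_j|\ge c\varrho^4,\quad|B_\varrho(x)\setminus\tilde E_j|\ge c\varrho^4,\quad P_0(\tilde E_j;B_\varrho(x))\le C\varrho^3
\end{equation}
for $x\in\partial\tilde E_j$ and $\varrho\le\varrho_0$, with positive constants independent of $j$.
\end{proposition}

\begin{proof}
Use the contact form $\eps_j^{-2}\theta$. We first take $\Omega_j$ to be a minimizer of $P+2|V-6\pi^2|$. Testing with $\Phi_p(D_{\eps_j}B)$ shows that the minimum is at most $8\pi^2+o(1)$.

Let $m(\varrho)=V(\Omega_j\cap B_\varrho(x))$. Comparison with $\Omega_j\setminus B_\varrho(x)$ gives $P(\Omega_j;B_\varrho(x))\le m'+2m$ for almost every $\varrho\le1$. By Theorem A in a chart we get $cm^{3/4}\le2m'+2m$. The same argument applies to the complement. Integration gives the three density estimates.

It follows that $\Omega_j$ is covered by a bounded number of unit balls. Along a subsequence it splits into finitely many pieces of bounded diameter whose mutual distances diverge. In rescaled charts the pieces converge to sets $E^k\subset\HH$ of positive volume, and
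\[
\sum_kc_0|E^k|^{3/4}+2\Big|\sum_k|E^k|-6\pi^2\Big|\le\sum_kP_0(E^k)+2\Big|\sum_k|E^k|-6\pi^2\Big|\le8\pi^2.
\]
The function $c_0V^{3/4}+2|V-6\pi^2|$ attains its minimum $8\pi^2$ only at $V=6\pi^2$, and $V^{3/4}$ is strictly subadditive. So there is exactly one piece, the perimeters converge, and the limit is a left translate of $B$ by Theorem A. We move $p_j$ to the point corresponding to its center. The rescaled transition maps subconverge to an isometry of $\HH$, so the new limit is $B$. Hausdorff convergence follows from (\ref{density}).

Under the dilations $D_\lambda$ of the chart, both $P$ and $V$ have derivative $24\pi^2+o(1)$ at $\lambda=1$. If $V(\Omega_j)\ne6\pi^2$ for a large $j$, a dilation would therefore decrease $P+2|V-6\pi^2|$. Hence for small volumes the minimizers of this functional are exactly the isoperimetric regions.
\end{proof}

\section{A calibration near the Pansu sphere}

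We identify the horizontal vector $a(\partial_x+y\partial_t)+b(\partial_y-x\partial_t)$ with $a+ib$. A dot denotes the real scalar product on $\mathbb C$, and $\nu$ is the horizontal outer unit normal. The symbol $\oint$ means integration over $[0,2\pi]$.

\subsection{Coordinates along characteristic curves}

Ritor\'e \cite{R2} calibrated $\partial B$ by its vertical translates. We use instead the rotational surfaces of $p$-mean curvature 1, classified in \cite{RR}. Define coordinates $(\chi,q,s)$ by
\begin{equation}\label{coords}
z=ie^{i\chi}(d-e^{is}),\qquad t=\pi-s+d\sin s,\qquad d=\sqrt{1-2q},
\end{equation}
on $\UU=\{0<s<2\pi,\ |q|<\eta_0\sin\frac s2\}$. The volume element is $m\,d\chi\,dq\,ds$ with
\[
m=d^{-1}\big(2d-(1+d^2)\cos s\big).
\]
If we blow up at the north pole $(0,\pi)$, and scale $q$ and $s$ like $z$, then (\ref{coords}) converges smoothly to the \emph{flat model}
\begin{equation}\label{flat}
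z=(s-iq)e^{i\chi},\qquad t=-qs,\qquad|q|<\tfrac12\eta_0s.
\end{equation}
In this limit $B$ becomes $\Pi=\{t<0\}$. The isometry $\iota(z,t)=(\bar z,-t)$ exchanges the poles and acts by $(\chi,q,s)\mapsto(\pi-\chi,q,2\pi-s)$.

So for a small fixed $\eta_0$, (\ref{coords}) identifies $\UU$ with a neighborhood of $\partial B$ minus the poles. In $\UU$ we have $B=\{q>0\}$, the radius $r$ is comparable to $\sin\frac s2$, and $m$ is comparable to $r^2$. On $\partial B$ we have $m=r^2$. Put $w=|t|-\tau(r)$, and fix $\eta>0$ so small that
\[
\{0<r\le1,\ |w|\le2\eta r^2\}\subset\{|q|\le\tfrac12\eta_0\sin\tfrac s2\}.
\]

The vector field $Y=\partial_s$ is horizontal and equals $e^{i(\chi+s)}$. Let $X=-iY$. Then
\begin{equation}\label{divX}
\dv X=Y(\chi+s)=1,\qquad z\cdot X=\tfrac12r^2+q,
\end{equation}
and $X=\nu$ on $\partial B$. In the flat model we have instead $Y=e^{i\chi}$, $\dv X=0$ and $z\cdot X=q$. In either setting we define the excess by
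\[
\exc(E,\rho)=\int_{\partial E\cap\{r>\rho\}}(1-X\cdot\nu)\,dP_0.
\]

Let $\delta=\delta_j\to0$. We say that a sequence $E=E_j$ is \emph{$\delta$-close to $B$} if
\begin{itemize}
\item[(i)] $E\triangle B$ lies in a neighborhood of $\partial B$ of size $o(1)$;
\item[(ii)] $|w|\le\eta r^2+C\delta^2$ on $(E\triangle B)\cap\{r\le1\}$;
\item[(iii)] $P_0(E;\{r<\rho\})\le C\rho^3$ for $\rho\ge\delta$;
\item[(iv)] $\Def(E)\le C\delta^3$.
\end{itemize}
Put $f=\one_E-\one_B$. There is a constant $K_0$ such that, in $\{r\ge K_0\delta\}$, the function $f$ is supported in $\{|q|\le\frac12\eta_0\sin\frac s2\}$. We extend it by zero to all $q\in\mathbb R$. The divergence theorem for $fX$ and (\ref{divX}) give, for almost every $\rho\in[K_0\delta,1]$,
\begin{equation}\label{identity}
\begin{split}
P_0(E)-|E|-2\pi^2={}&\exc(E,\rho)+P_0(E;\{r<\rho\})-P_0(B;\{r<\rho\})\\
&+\int_{r=\rho}f\,(q+\tfrac12\rho^2)\,dt\,d\varphi-\int_{r<\rho}f.
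\end{split}
\end{equation}
By the concavity of $V^{3/4}$,
\begin{equation}\label{gap}
c(|E|-6\pi^2)^2\le\Def(E)-(P_0(E)-|E|-2\pi^2)\le C(|E|-6\pi^2)^2.
\end{equation}
Taking $\rho$ comparable to $\delta$, and enlarging $K_0$, we obtain
\begin{equation}\label{apriori}
\exc(E,K_0\delta)+(|E|-6\pi^2)^2\le C\delta^3.
\end{equation}

In the coordinates $(\chi,q,s)$ the measure $|\partial_sf|$ equals $m^{-1}|Y\cdot\nu|\,dP_0$. We have $(Y\cdot\nu)^2\le2(1-X\cdot\nu)$, and (iii) gives $\int_{r>\rho}r^{-4}dP_0\le C/\rho$. Hence
\begin{equation}\label{variation}
|\partial_sf|(\{r>\rho\})\le C\big(\exc(E,\rho)/\rho\big)^{1/2}.
\end{equation}

\subsection{Blow-up at the poles}

A set $F\subset\HH$ of locally finite perimeter is called a \emph{cap} if $|t|\le\eta r^2+C$ on $F\triangle\Pi$ and if, for large $\rho$,
\[
P_0(F;\{r<\rho\})\le C\rho^3,\qquad\exc(F,\rho)<\infty.
\]
Here the excess is taken in the flat model. For almost every large $\rho$ let
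\begin{equation}\label{energy}
\En_\rho(F)=P_0(F;\{r<\rho\})-\frac{2\pi}3\rho^3+\int_{r=\rho}(\one_F-\one_\Pi)\,q\,dt\,d\varphi.
\end{equation}
By the divergence theorem, $\En(F):=\En_\rho(F)+\exc(F,\rho)$ does not depend on $\rho$. Thus $\En_\rho(F)\to\En(F)$ as $\rho\to\infty$.

The estimate (\ref{variation}) holds for $f=\one_F-\one_\Pi$ as well. So $f(\cdot,\cdot,s)$ has a limit $f_\infty$ in $L^1(d\chi\,dq)$ as $s\to\infty$. We call
\[
h(\chi)=-\int f_\infty(\chi,q)\,dq
\]
the \emph{displacement} of $F$. For instance, a cap that equals $\{q>h(\chi)\}$ for large $r$ has displacement $h$.

\begin{proposition}\label{blowup}
Let $E_j$ be $\delta$-close to $B$. Along a subsequence, the blow-ups of $E_j$ and $\iota E_j$ at $(0,\pi)$ by the factor $1/\delta_j$ converge in $L^1_{loc}$ to caps $F^+$ and $F^-$. Their displacements are $h(\chi)$ and $h(\pi-\chi)$ for one function $h\in L^1$ with $\oint h=0$, and
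\begin{equation}\label{liminf}
\liminf\delta_j^{-3}\Def(E_j)\ge\En(F^+)+\En(F^-).
\end{equation}
For every bounded continuous function $G$ on $\UU$,
\begin{equation}\label{first}
\frac1{\delta_j}\int_{r>K_0\delta_j}(\one_{E_j}-\one_B)\,G\ \longrightarrow\ -\oint h(\chi)\int_0^{2\pi}(Gr^2)(\chi,0,s)\,ds\,d\chi.
\end{equation}
\end{proposition}

\begin{proof}
The limits exist by (iii). They are caps by (ii), (\ref{apriori}) and lower semicontinuity. For almost every $\rho$ the traces of the blow-ups on $\{r=\rho\}$ converge in $L^1$. Apply (\ref{identity}) at radius $\delta_j\rho$ and divide by $\delta_j^3$. With (\ref{gap}) this gives (\ref{liminf}) with $\En_\rho$ in place of $\En$. Now let $\rho\to\infty$.

Consider the slices $f_j^s(\chi,q)=(\one_{E_j}-\one_B)(\chi,\delta_jq,s)$. By (\ref{apriori}) and (\ref{variation}), for large $\sigma$,
\begin{equation}\label{slices}
\|f_j^s-f_j^{\delta_j\sigma}\|_{L^1}\le C\sigma^{-1/2}\qquad(\delta_j\sigma\le s\le2\pi-\delta_j\sigma).
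\end{equation}
For almost every $\sigma$, the slice $f_j^{\delta_j\sigma}$ is supported in $|q|\le C\sigma$ and converges to the corresponding slice of $\one_{F^+}-\one_\Pi$. So the slices in (\ref{slices}) are bounded in $L^1$, and $f_j^s\to f_\infty$ for $0<s<2\pi$. The same argument at the south pole identifies the displacement of $F^-$. Dominated convergence gives (\ref{first}). Taking $G=1$ and using (\ref{apriori}), we get $\oint h=0$.
\end{proof}

\subsection{Expansion of the isoperimetric quotient}

Let $Q(\Omega)=P(\Omega)/(c_0V(\Omega)^{3/4})$.

\begin{proposition}\label{quotient}
In the situation of Proposition \ref{blowup}, let $\Omega_j=\Phi_{p_j}(D_{\eps_j}(g_jE_j))$, where $p_j\in M$, $\eps_j=O(\delta_j)$, and $g_j$ are left translations tending to the identity. Then $V(\Omega_j)=6\pi^2\eps_j^4(1+o(\delta_j))$ and
\begin{equation}\label{Q}
\begin{split}
Q(\Omega_j)={}&1-\frac12W(p_j)\eps_j^2+\frac{1+o(1)}{8\pi^2}\Def(E_j)\\
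&+\frac{\eps_j^2\delta_j}{2\pi}\oint\re(\beta_{p_j}e^{2i\chi})\,h\,d\chi+o(\eps_j^2\delta_j).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $j$. By (\ref{apriori}) and (iv) we have $|E|=6\pi^2+o(\delta)$ and $P_0(E)=8\pi^2+o(\delta)$. This gives the volume. For a polynomial $G$ put
\[
T_E(G)=\frac3{P_0(E)}\int_{\partial E}G\,dP_0-\frac3{|E|}\int_EG.
\]
By Lemma \ref{normal},
\[
Q(\Omega)=\Big(1+\frac{\Def(E)}{c_0|E|^{3/4}}\Big)\big(1+\eps^2T_E(U_2\circ g)+\eps^3T_E(U_3\circ g)+O(\eps^4)\big).
\]
The divergence theorem for $fGX$ and (\ref{apriori}) give
\[
\int_{\partial E}G\,dP_0-\int_{\partial B}G\,dP_0=\int_{r>K_0\delta}f\,(XG+G)+O(\delta^3).
\]
So by (\ref{first}),
\begin{equation}\label{TE}
T_E(G)=T_B(G)-\frac\delta{8\pi^2}\oint h\int_0^{2\pi}(3XG-G)\,r^2\,ds\,d\chi+o(\delta).
\end{equation}
The functional $T_E$ vanishes on constants, and $T_B$ vanishes on functions that are odd in $z$. Hence $T_E(U_3\circ g)=o(1)$ and $T_E(U_2\circ g)=T_E(U_2)+o(\delta)$.

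The means of $r^2$ over $\partial B$ and over $B$ are $3$ and $5/3$. Therefore $T_B(U_2)=-\frac12W(p)$. For $G=|z|^2$ the inner integral in (\ref{TE}) does not depend on $\chi$, so it contributes nothing. For $G=\re(\beta z^2)$ we have, on $\partial B$,
\[
3XG-G=\re\big(\beta e^{2i\chi}(1+4e^{is}-5e^{2is})\big),\qquad r^2=2-2\cos s.
\]
The inner integral is then $-4\pi\re(\beta e^{2i\chi})$, and (\ref{Q}) follows.
\end{proof}

\section{The energy of a cap}

For $k\in H^1(S^1)$ let
\[
\KK(k)=\{z\in\mathbb C:z\cdot e^{i\varphi}\le k(\varphi)\text{ for all }\varphi\},\qquad S(k)=\frac12\oint(k^2-k'^2).
\]
We write $S(k,l)$ for the associated bilinear form. For $\Psi\in H^1(S^1)$ with mean zero and $\sigma>0$, define
\[
\Delta_\Psi(\sigma)=|\KK(\sigma-\Psi)|-S(\sigma-\Psi).
\]
We call a cap \emph{flat at infinity} if $|t|=o(r^2)$ on $F\triangle\Pi$ as $r\to\infty$.

\begin{theorem}\label{cap}
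Let $F$ be a cap that is flat at infinity and whose displacement $h$ has mean zero. Let $\Psi$ be the primitive of $h$ with mean zero. Then $h\in L^3$ and
\begin{equation}\label{capbound}
\En(F)\ge2\int_0^\infty\Delta_\Psi(\sigma)\,d\sigma-\oint\big(\Psi\Psi'^2-\tfrac13\Psi^3\big).
\end{equation}
If $\Psi(\varphi)=-z_0\cdot e^{i\varphi}$ and $\En(F)\le0$, then $F$ is the left translate of $\Pi$ by a point $(z_0,t_0)$.
\end{theorem}

\subsection{Overhangs}

The boundary of $F$ need not be a graph. We compare $F$ with the subgraph of $u(z)=\int(\one_F-\one_\Pi)(z,t)\,dt$ by means of
\begin{equation}\label{overhang}
\MM(z):=\iint_{t'<t}\one_F(z,t)\big(1-\one_F(z,t')\big)\,dt'\,dt=\int|\one_F-\one_{\{t<u\}}|\,|t-u|\,dt.
\end{equation}
To see the equality, move each point of the fiber of $F$ down by the total length of the gaps below it. This map preserves measure and has image $\{t<u\}$, so both sides equal $\int(\one_F-\one_{\{t<u\}})\,t\,dt$.

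\begin{lemma}\label{zigzag}
If $F$ is flat at infinity, then $\int_{\rho<r<2\rho}\MM\,dz\le C\rho^3\exc(F,\rho/2)$ for large $\rho$.
\end{lemma}

\begin{proof}
After a dilation we may assume that $\rho=1$ and that $|t|\le\eta'$ on $(F\triangle\Pi)\cap\{r\le10\}$, with $\eta'$ as small as we wish.

Let $Z_\pm=\pm Y+\kappa X$. Starting at a point $x$, follow $Z_+$ for time $L$ and then $Z_-$ for time $L+\kappa l$. For $\kappa=0$ we return to $x$, so the displacement divided by $\kappa$ is a smooth function of $(x,\kappa,L,l)$. On the plane $t=0$, formula (\ref{flat}) gives $X\chi=-2/r$, $Xq=-1$ and $Xs=0$. To first order in $q$ we have $r=s$, $\varphi=\chi-q/r$ and $t=-qr$. So at $\kappa=0$ and $x=(r,\varphi,0)$ this function has the $(r,\varphi,t)$-components
\[
\big(-l,\ \ 2L/r-4\log(1+L/r),\ \ 2Lr\big).
\]
The equation $\xi=2\log(1+\xi)$ has a simple root in $(2,3)$. We apply the implicit function theorem to the first two components. For $1\le r\le2$, small $|t|$ and $0\le\kappa\le\kappa_0$, it gives smooth functions $L$ and $l$ for which the path ends at $x+\sigma(x,\kappa)\partial_t$. Here $\sigma(x,0)=0$ and $c\le\partial_\kappa\sigma\le C$. If $\eta'$ is small, it follows that
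\[
\int_{1<r<2}\MM\,dz\le C\int_0^{\kappa_0}\int_{1<r<2,\,|t|<\eta'}\big(\one_F(x+\sigma\partial_t)-\one_F(x)\big)_+\,dx\,d\kappa.
\]

For a smooth function $\phi$, the increment along such a path is at most the integral of $(Z_+\phi)_+$ along the forward $Z_+$-orbit of $x$, plus that of $(Z_-\phi)_+$ along the backward $Z_-$-orbit of the endpoint. Both flows and the map $x\mapsto x+\sigma\partial_t$ are injective, with Jacobians bounded above and below. We apply this to group mollifications of $\one_F$ and pass to the limit. The result is
\[
\int_{1<r<2}\MM\,dz\le C\int_{\partial F\cap\{r>1/2\}}\int_0^{\kappa_0}\big(|Y\cdot\nu|-\kappa X\cdot\nu\big)_+\,d\kappa\,dP_0.
\]
The inner integral is bounded, and it is at most $(Y\cdot\nu)^2$ when $X\cdot\nu\ge\frac12$. So it is at most $C(1-X\cdot\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{cap}}

By Lemma \ref{zigzag} we can let $\rho\to\infty$ along a sequence of generic radii with $\oint\MM(\rho e^{i\varphi})\,d\varphi=o(\rho)$. Let $D=\{z:|z|<\rho\}$.

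\medskip
\textbf{Step 1. Boundary values.} On the cylinder $r=\rho$ we have $t=-q\sqrt{\rho^2-q^2}$. So $q$ is a function of $t$, with $q'$ comparable to $-1/\rho$ and $|q''|\le C\rho^{-3}$. On this cylinder put
\[
k(\varphi)=q(u(\rho e^{i\varphi})),\qquad\tilde k(\varphi)=\int(\one_F-\one_\Pi)\,q'(t)\,dt.
\]
By (\ref{overhang}), $|k-\tilde k|\le C\rho^{-3}\MM$. By (\ref{variation}), the trace of $\one_F-\one_\Pi$, as a function of $(\chi,q)$, differs from $f_\infty$ by $o(\rho^{-1/2})$ in $L^1$. The change of variables $\varphi=\chi-\arcsin(q/\rho)$ preserves area and tends to the identity. Hence $k\to h$ in $L^1$ and $\oint k=o(\rho^{-1/2})$. Flatness at infinity gives $\sup|k|=o(\rho)$. So we can choose smooth periodic functions $\psi=\psi_\rho$ with
\begin{equation}\label{psi}
\oint\psi=0,\qquad\rho\oint(\psi'-k)^2\to0,\qquad\sup|\psi'|=o(\rho).
\end{equation}
Then $\psi'\to h$ in $L^1$ and $\psi\to\Psi$ uniformly.

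Let $\ell=\sqrt{\rho^2-\psi'^2}$. The concave function $u\mapsto\int_0^uq\,dt-u\psi'$ attains its maximum $\frac13(\rho^3-\ell^3)$ where $q(u)=\psi'$. Using (\ref{overhang}) again, we get
\begin{equation}\label{boundary}
\int(\one_F-\one_\Pi)\,q\,dt-u\psi'\ge\tfrac13(\rho^3-\ell^3)-C\rho(\psi'-k)^2-C\rho^{-1}\MM.
\end{equation}

\medskip
\textbf{Step 2. A calibration inside the cylinder.} Let
\[
\psi_z(\varphi)=\psi(\varphi)+\rho-|z-\rho e^{i\varphi}|,\qquad\hat\psi(z)=\max_\varphi\psi_z(\varphi).
\]
Then $\hat\psi$ is 1-Lipschitz on $\mathbb C$. By (\ref{psi}) it equals $\psi+\rho$ on $\partial D$. For a smooth compactly supported planar vector field $a$, viewed as a horizontal field, we have
\begin{equation}\label{pairing}
\int_{\partial F}a\cdot\nu\,dP_0=\int(u\dv a-a\cdot iz)\,dz.
\end{equation}
The field $a_\rho=-i\nabla\hat\psi$ is divergence free and $|a_\rho|\le1$. We apply (\ref{pairing}) to its mollifications, cut off at $\partial D$. Their integrals $\int_{r<\rho}(1-a\cdot\nu)\,dP_0$ converge to
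\[
R_\rho:=P_0(F;\{r<\rho\})+\oint u\psi'\,d\varphi-\int_Dz\cdot\nabla\hat\psi,
\]
so $R_\rho\ge0$. Since $\int_Dz\cdot\nabla\hat\psi=2\pi\rho^3-2\int_D\hat\psi$, (\ref{energy}) and (\ref{boundary}) give
\begin{equation}\label{step2}
\En_\rho(F)\ge R_\rho+2\pi\rho^3-2\int_D\hat\psi-\frac13\oint\ell^3-o(1).
\end{equation}

\medskip
\textbf{Step 3. Counting critical points.} The mean of $\psi_z$ is nonpositive. So for $\sigma>0$ the set $\{\psi_z>\sigma\}$ is a union of arcs. Let $n_z(\sigma)$ be their number. For almost every $z\in D$ it equals the number of local maxima above $\sigma$ minus the number of local minima above $\sigma$.

Put $\vartheta=\varphi+\arcsin(\psi'/\rho)$. Then $\varphi$ is a critical point of $\psi_z$ exactly when $z=\rho e^{i\varphi}-be^{i\vartheta}$ with $0<b<2\ell$. At such a point
\[
\psi_z=\psi+\rho-b,\qquad\psi_z''=-\frac\ell b(\ell-b\vartheta'),
\]
and the map $(\varphi,b)\mapsto z$ has Jacobian $\ell-b\vartheta'$. Let $b_\sigma=(\rho+\psi-\sigma)_+$, which is less than $2\ell$, and let $\Lambda=\ell+\psi'\arcsin(\psi'/\rho)$. The area formula and an integration by parts give
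\[
\int_Dn_z(\sigma)\,dz=\oint\int_0^{b_\sigma}(\ell-b\vartheta')\,db\,d\varphi=\oint\big(\Lambda b_\sigma-\tfrac12b_\sigma^2\big).
\]
Therefore
\begin{equation}\label{N}
N_\rho(\sigma):=\int_D(n_z(\sigma)-1)_+\,dz=\oint\big(\Lambda b_\sigma-\tfrac12b_\sigma^2\big)-|D\cap\{\hat\psi>\sigma\}|.
\end{equation}
Integration in $\sigma$ yields $2\int_D\hat\psi\le\oint(\Lambda b_0^2-\frac13b_0^3)-2\int_0^\infty N_\rho$. We insert this in (\ref{step2}), together with
\[
\Lambda=\rho+\frac{\psi'^2}{2\rho}+O\Big(\frac{\psi'^4}{\rho^3}\Big),\qquad\frac{\ell^3}3=\frac{\rho^3}3-\frac{\rho\psi'^2}2+O\Big(\frac{\psi'^4}\rho\Big).
\]
All positive powers of $\rho$ cancel, and we are left with
\begin{equation}\label{step3}
\En_\rho(F)\ge R_\rho+2\int_0^\infty N_\rho\,d\sigma-\oint\big(\psi\psi'^2-\tfrac13\psi^3\big)-\frac C\rho\oint\psi'^4-o(1).
\end{equation}

\medskip
\textbf{Step 4. An $L^3$ bound.} We claim that
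\begin{equation}\label{L3}
\int_0^\infty N_\rho\,d\sigma\ge c\oint|\psi'|^3-C.
\end{equation}
For $|z|=o(\rho)$ we have $\psi_z-\psi=z\cdot e^{i\varphi}+o(|z|)$ in $C^1$, and $\psi$ is bounded. So if $|z|$ is also large, $\psi_z$ attains its maximum at a point $\varphi_z$ within $\pi/12$ of $\arg z$, and it is negative at $\arg z+\pi$. Since $\int_0^\infty n_z\,d\sigma$ is half the total variation of $(\psi_z)_+$, we get
\[
\int_0^\infty(n_z-1)_+\,d\sigma=\int_{\varphi_z}^{\arg z+\pi}(\psi_z')_+\one_{\{\psi_z>0\}}\,d\varphi+\int_{\arg z-\pi}^{\varphi_z}(-\psi_z')_+\one_{\{\psi_z>0\}}\,d\varphi.
\]
Suppose that $\psi'(\varphi)=\pm\mu$, where $\mu$ exceeds a large constant. Consider the points $z$ with $\mu/4\le|z|\le\mu/2$ and $\pi/6\le\pm(\varphi-\arg z)\le\pi/3$. They fill an area $c\mu^2$, and for each of them $\psi_z(\varphi)>0$ and $\pm\psi_z'(\varphi)\ge\mu/4$. Now (\ref{L3}) follows from Fubini's theorem.

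\medskip
\textbf{Step 5. The limit.} By (\ref{psi}) we have $\rho^{-1}\psi'^4=o(1)|\psi'|^3$. As $\En_\rho(F)$ is bounded, (\ref{step3}) and (\ref{L3}) show that $\psi'$ is bounded in $L^3$. Hence $h\in L^3$, $\psi\to\Psi$ in $H^1$, and $\rho^{-1}\oint\psi'^4\to0$. For fixed $\sigma$ it follows that
\[
\oint\big(\Lambda b_\sigma-\tfrac12b_\sigma^2\big)-\pi\rho^2\to-S(\sigma-\Psi).
\]
Also $\hat\psi(z)\to\max_\varphi(\Psi+z\cdot e^{i\varphi})$ locally uniformly, and this limit is less than $\sigma$ in the interior of $\KK(\sigma-\Psi)$. So (\ref{N}) gives $\liminf N_\rho(\sigma)\ge\Delta_\Psi(\sigma)$. Fatou's lemma in (\ref{step3}) proves (\ref{capbound}).

\medskip
\textbf{Step 6. Rigidity.} Suppose that $\Psi=-z_0\cdot e^{i\varphi}$ and $\En(F)\le0$. The cubic integral in (\ref{step3}) tends to zero, so $R_\rho\to0$. For $\zeta\in C_c^\infty(\mathbb C\setminus\{z_0\})$ with $0\le\zeta\le1$, Step 2 gives
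\[
\int_{\partial F}\zeta\,dP_0-\int(u\,a_\rho\cdot\nabla\zeta-\zeta\,a_\rho\cdot iz)\,dz\le R_\rho.
\]
Now $\hat\psi\to|z-z_0|$, so $a_\rho$ converges weakly$^*$ to $a=-i(z-z_0)/|z-z_0|$. By (\ref{pairing}) we conclude that $\nu=a$ almost everywhere on $\partial F\cap\{z\ne z_0\}$.

After a left translation we may take $z_0=0$. Then $\partial_r\one_F=0$ and $(r^2\partial_t-\partial_\varphi)\one_F\le0$ for $r>0$. Letting $r\to0$ gives $\partial_\varphi\one_F\ge0$, and hence $\partial_\varphi\one_F=0$ by periodicity. Thus $\one_F$ is a nonincreasing function of $t$ alone. \qed

\subsection{A sharp inequality on the circle}

\begin{proposition}\label{sharp}
Let $\Psi\in H^1(S^1)$ have mean zero, and let $\gamma=\frac1\pi|\oint\Psi e^{2i\varphi}|$. Then $\Delta_\Psi\ge0$ and
\[
\int_0^\infty(\Delta_\Psi+\Delta_{-\Psi})\,d\sigma\ge\frac{8\pi}3\gamma^3.
\]
If the integral vanishes, then $\Psi=-z_0\cdot e^{i\varphi}$ for some $z_0$.
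\end{proposition}

\begin{proof}
We start with an inequality of Bonnesen type:
\begin{equation}\label{bonnesen}
|\KK(k)|\ge S(k)\qquad\text{if }\oint k\ge0.
\end{equation}
Suppose that $\KK(k)$ has interior points, and let $k_0\le k$ be its support function. Then $k-k_0$ vanishes on the support of the measure $k_0''+k_0$ (see Lemma 7.5.1 in \cite{S}). The complementary arcs of this support are shorter than $\pi$. So $S(k_0,k-k_0)=0$, and $S(k-k_0)\le0$ by Wirtinger's inequality. Hence $S(k)\le S(k_0)=|\KK(k)|$. If $\KK(k)$ has no interior points, let $\sigma_1\ge0$ be the infimum of those $\sigma$ for which $\KK(k+\sigma)$ has some. Then $S(k)\le S(k+\sigma)\le|\KK(k+\sigma)|$ for $\sigma>\sigma_1$, and the last area tends to zero as $\sigma\downarrow\sigma_1$. This proves (\ref{bonnesen}), and so $\Delta_\Psi\ge0$.

Since $\Delta_\Psi(\sigma)\ge-S(\Psi)-\pi\sigma^2$, the last assertion follows from the equality case of Wirtinger's inequality.

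For the main inequality we may assume $\gamma>0$. By rotation and scaling we may then take $\Psi=-\cos2\varphi-n$, where $n$ is orthogonal to $1$ and $\cos2\varphi$. Put $k_*=\sigma+\cos2\varphi$ and $k=k_*+n$. For $0<\sigma<1$ we use $S(n)\le0$ to get
\[
\Delta_\Psi(\sigma)\ge-S(k)\ge\frac{3\pi}2-\pi\sigma^2+\oint(3\cos2\varphi-\sigma)\,n.
\]
For $\sigma=1+2y^2$ with $0<y<1$, let $g=2(|\cos\varphi|-y)_+^2$. On the set $\{g>0\}=\{\sigma<2+\cos2\varphi\}$ we have $k_*-g=4y|\cos\varphi|$. So $S(k_*-g,g)=0$, and $g''+g=\sigma-3\cos2\varphi$ on this set. By (\ref{bonnesen}) we have $|\KK(k)|\ge|\KK(k-g)|\ge S(k-g)$. Therefore
\[
\Delta_\Psi(\sigma)\ge-S(g)+\int_{\{\sigma<2+\cos2\varphi\}}(3\cos2\varphi-\sigma)\,n.
\]
With $d\sigma=4y\,dy$ we compute
\[
-\int_1^3S(g)\,d\sigma=\int_{-\pi/2}^{\pi/2}\Big(\frac{16}3\cos^4\varphi\sin^2\varphi-\frac8{15}\cos^6\varphi\Big)d\varphi=\frac\pi6.
\]
Integrating the two bounds over $0<\sigma<3$ gives
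\[
\int_0^\infty\Delta_\Psi\,d\sigma\ge\frac{4\pi}3+\oint\Big(\frac52\cos^22\varphi+4\cos2\varphi-2\Big)n.
\]
The same bound holds for $-\Psi$, with $\cos2\varphi$ and $n$ replaced by their negatives. The sum of the two right sides is $\frac{8\pi}3+8\oint n\cos2\varphi=\frac{8\pi}3$.
\end{proof}

\section{An example and the upper bound}

\subsection{A cap with a singular segment}

Minimal graphs made of horizontal rays leaving a singular line appear in \cite{CHY} and \cite{R1}. We need one whose singular set is a segment.

\medskip
\textbf{Example.} For $\gamma\ge0$ let $h=-2\gamma\sin2\chi$, $s_0=4\gamma\sin^2\chi$ and $s_1=4\gamma\cos^2\chi$. Consider the surface
\begin{equation}\label{example}
z=(s-ih)e^{i\chi},\qquad t=-h\,(s-s_0),\qquad s\ge s_0.
\end{equation}
With $l=s-s_0$ we have $z=4i\gamma\sin\chi+le^{i\chi}$. These rays simply cover the complement of the segment $[-4i\gamma,4i\gamma]$. So (\ref{example}) is an entire, locally Lipschitz graph ruled by horizontal rays. Its $p$-area element is $\theta_0(\partial_\chi)\,dl\,d\chi=(l^2+2s_1l)\,dl\,d\chi$. Its subgraph $F$ has $|\nu-X|=O(r^{-2})$, and it is a cap with displacement $h$.

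On $r=\rho$ we have $l=\sqrt{\rho^2-h^2}-s_0$ and $\varphi=\chi-\arcsin(h/\rho)$. Using $s_0s_1=h^2$ we find, up to errors $O(1/\rho)$,
\begin{align*}
P_0(F;\{r<\rho\})&=\oint\Big(\frac{\rho^3}3+\rho^2(s_1-s_0)+\rho\big(s_0^2-\tfrac52h^2\big)+(2s_0-s_1)h^2-\frac{s_0^3}3\Big)d\chi,\\
\int_{r=\rho}(\one_F-\one_\Pi)\,q\,dt\,d\varphi&=-\oint\frac{h^2l^2}{2\rho}\,d\varphi=\oint\Big(-\frac{\rho h^2}2+s_0h^2\Big)d\chi.
\end{align*}
The means of $s_0^2$, $h^2$, $s_0h^2$, $s_1h^2$ and $s_0^3$ are $6\gamma^2$, $2\gamma^2$, $4\gamma^3$, $4\gamma^3$ and $20\gamma^3$. Hence
\begin{equation}\label{exenergy}
\En(F)=\frac{8\pi}3\gamma^3.
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{upper}
$I(v)$ is at most the right side of (\ref{expansion}).
\end{proposition}

\begin{proof}
Fix a large $R$ and a cutoff function $\zeta$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. In (\ref{example}) replace $t$ by $-h\,(s-\zeta(s/R)s_0)$. We still have $|\nu-X|=O(r^{-2})$, uniformly in $R$. So the new cap $F_R$ has energy $\frac{8\pi}3\gamma^3+O(1/R)$, and it equals $\{q>h(\chi)\}$ for $r\ge3R$.

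Choose $p$ with $W(p)=W_0$ and $|A(p)|=A_0$. Rotate $F_R$, and $h$ with it, so that $\oint\re(\beta_pe^{2i\chi})h=-\pi\gamma A_0$. Another rotation of $F_R$ has displacement $h(\pi-\chi)$.

Let $\delta=\eps$. In $\{r>3R\delta\}$ we define $E$ by replacing $B\cap\UU=\{q>0\}$ with $\{q>\delta h(\chi)\}$. In $\{r<3R\delta\}$ we modify $B$ near the poles so that the blow-ups of $E$ and $\iota E$ are these two caps. The pieces match along the cylinder up to strips of height $O(\delta^3)$, whose perimeter is $O(\delta^4)$.

Outside the cylinder, $\partial E$ is ruled by orbits of $Y$, and $\theta_0(\partial_\chi+\delta h'\partial_q)=r^2+O(\delta r)$ is positive because $R$ is large. So $\nu=X$ there. Since $\oint h=0$, we have $|E|=6\pi^2+O(\delta^2)$. Now (\ref{identity}) at radius $4R\delta$ and (\ref{gap}) give
\[
\Def(E)=\Big(\frac{16\pi}3\gamma^3+O(1/R)+o(1)\Big)\delta^3.
\]
Thus $E$ is $\delta$-close to $B$. Choose $\eps'$ so that $\Omega=\Phi_p(D_{\eps'}E)$ has volume $v$. By Proposition \ref{quotient} we have $\eps'=\eps(1+o(\eps))$ and
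\[
Q(\Omega)=1-\frac12W_0\eps^2+\Big(\frac{2\gamma^3}{3\pi}-\frac{A_0\gamma}2+O(1/R)+o(1)\Big)\eps^3.
\]
Finally, for $a\ge0$,
\begin{equation}\label{min}
\min_{\gamma\ge0}\Big(\frac{2\gamma^3}{3\pi}-\frac{a\gamma}2\Big)=-\frac{\sqrt\pi}6a^{3/2},
\end{equation}
and the minimum is attained at $\gamma=\frac12\sqrt{\pi a}$. We take this $\gamma$ with $a=A_0$, and let $\eps\to0$ and then $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Omega_j$ be isoperimetric regions of volume $6\pi^2\eps_j^4\to0$. It is enough to argue along subsequences. Let $p_j$ and $\tilde E_j$ be as in Proposition \ref{conv}, which already gives the bound on the diameter.

\medskip
\textbf{Step 1. The best Pansu ball.} Consider the Pansu balls $B'=gD_\lambda B$ with $(g,\lambda)$ in a small compact neighborhood of $(\mathrm{id},1)$. Let $r'$ and $w'$ be the functions $r$ and $w$ composed with $(gD_\lambda)^{-1}$. Define $\omega_j(B')$ as the least $\omega\ge0$ such that
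\[
|w'|\le\eta r'^2+\omega^2\quad\text{almost everywhere on }(\tilde E_j\triangle B')\cap\{r'\le1\}.
\]
Then $\omega_j(B)\to0$. Choose $B_j=g_jD_{\lambda_j}B$ with
\begin{equation}\label{best}
\omega_j(B_j)\le\inf_{B'}\omega_j(B')+\eps_j.
\end{equation}
If $B'$ is a limit of the $B_j$, then $\partial B$ passes through the poles of $B'$ and is tangent to the contact planes there. The poles of $B$ are its only singular points, so $B'=B$. Put
\[
E_j=(g_jD_{\lambda_j})^{-1}\tilde E_j,\qquad\delta_j=\max\{\eps_j,\ \omega_j(B_j),\ \Def(E_j)^{1/3}\}.
\]
Then $E_j$ is $\delta$-close to $B$. Here (iii) follows from (ii) and (\ref{density}). Let $F^\pm$ and $h$ be given by Proposition \ref{blowup}. Proposition \ref{quotient} applies with the scale $\lambda_j\eps_j$. Its volume formula gives $\lambda_j=1+o(\delta_j)$, so (\ref{Q}) holds with $\eps_j$ itself.

\medskip
\textbf{Step 2. Flatness at infinity.} We claim that for every $\eta'>0$ there is a $K$ such that, for large $j$,
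\begin{equation}\label{flatness}
|w|\le\eta'r^2\quad\text{on }(E_j\triangle B)\cap\{K\delta_j\le r\le3/2\}.
\end{equation}
The slices in (\ref{slices}) are bounded in $L^1$. So $|(E_j\triangle B)\cap\{r<2\rho\}|\le C\delta_j\rho^3$ for $\rho\ge\delta_j$. Suppose that $x\in\partial E_j$ has $r=\rho\le3/2$ and $|w|>\eta'\rho^2$. The horizontal gradient of $w$ is $O(r)$, so $B_{c\eta'\rho}(x)$ lies on one side of $\partial B$. Then (\ref{density}) gives $(\eta'\rho)^4\le C\delta_j\rho^3$. This proves the claim.

So Theorem \ref{cap} applies to $F^+$ and $F^-$. The primitives of their displacements are $\Psi(\varphi)$ and $-\Psi(\pi-\varphi)$, and hence the two cubic integrals in (\ref{capbound}) cancel. By (\ref{liminf}) and Proposition \ref{sharp},
\begin{equation}\label{lower}
\liminf\frac{\Def(E_j)}{\delta_j^3}\ge\En(F^+)+\En(F^-)\ge2\int_0^\infty(\Delta_\Psi+\Delta_{-\Psi})\,d\sigma\ge\frac{16\pi}3\gamma^3.
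\end{equation}

\medskip
\textbf{Step 3. The bound $\delta_j=O(\eps_j)$.} Comparing (\ref{Q}) with Proposition \ref{upper}, and using $W(p_j)\le W_0$, we get $\Def(E_j)\le C\eps_j^2\delta_j$. Suppose that $\eps_j/\delta_j\to0$. Then $\Def(E_j)=o(\delta_j^3)$, and $\delta_j=\omega_j(B_j)$ for large $j$.

By (\ref{lower}) and Proposition \ref{sharp} we have $\Psi=-z_0\cdot e^{i\varphi}$. Each energy $\En(F^\pm)$ is then nonnegative by (\ref{capbound}), so both vanish. By Theorem \ref{cap}, $F^+$ and $F^-$ are the left translates of $\Pi$ by points $(z_0,t_+)$ and $(\bar z_0,t_-)$.

We now compare $E_j$ with the Pansu ball whose poles are
\[
(\delta_jz_0,\ \pi+\delta_j^2t_+)\quad\text{and}\quad(\delta_jz_0,\ -\pi-\delta_j^2t_-).
\]
For this ball, $r'=r+O(\delta_j)$ and $w'=w+O(\delta_jr+\delta_j^2)$ near $\partial B\cap\{r\le3/2\}$. By (\ref{flatness}) with $\eta'=\eta/4$, we have $|w'|\le\eta r'^2$ on $\partial E_j\cap\{K\delta_j\le r'\le1\}$ for a large fixed $K$. By (\ref{density}), the boundaries of the blow-ups converge locally in the Hausdorff distance. So $w'=o(\delta_j^2)$ on $\partial E_j\cap\{r'\le K\delta_j\}$. The corresponding ball for $\tilde E_j$ therefore has $\omega_j=o(\delta_j)$. This contradicts (\ref{best}).

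\medskip
\textbf{Step 4. Conclusion.} We have $|\oint\re(\beta_{p_j}e^{2i\chi})\Psi'|\le\pi\gamma|A(p_j)|$. Put $\gamma_j=\gamma\delta_j/\eps_j$. From (\ref{Q}), (\ref{lower}), Step 3 and (\ref{min}) we obtain
\begin{align*}
Q(\Omega_j)&\ge1-\frac12W(p_j)\eps_j^2+\Big(\frac{2\gamma_j^3}{3\pi}-\frac{|A(p_j)|\gamma_j}2\Big)\eps_j^3+o(\eps_j^3)\\
&\ge1-\frac12W(p_j)\eps_j^2-\frac{\sqrt\pi}6|A(p_j)|^{3/2}\eps_j^3+o(\eps_j^3).
\end{align*}
Let $p_j\to p$. Comparison with Proposition \ref{upper} at order $\eps_j^2$ gives $W(p)=W_0$, and hence $|A(p)|\le A_0$. Since $W(p_j)\le W_0$, the lower bound in (\ref{expansion}) follows. Comparison at order $\eps_j^3$ then gives $|A(p)|=A_0$. \qed

\section{Appendix}

We prove Lemma \ref{normal}. The argument is the low order part of the Chern-Moser normalization \cite{CM}, carried out with contact maps.

Let $Z=\frac12(\mathring e_1-i\mathring e_2)$, where $\mathring e_1=\partial_x+y\partial_t$ and $\mathring e_2=\partial_y-x\partial_t$. In a suitable Darboux chart at $p$, the bundle $T^{0,1}M$ is spanned by $\bar Z+\mu Z$ with $\mu(0)=0$. Let $k\ge1$, and let $\phi$ be a real homogeneous polynomial of weight $k+2$. The time one flow of the contact vector field generated by $\phi$ changes the weight $k$ part of $\mu$ by a fixed nonzero multiple of $\bar Z^2\phi$. It leaves the parts of lower weight unchanged.

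The kernel of $\phi\mapsto\bar Z^2\phi$ consists of the generators of the infinitesimal CR automorphisms $\mathfrak{su}(2,1)$. In weights $3,4,5$ it has dimensions $2,1,0$. The spaces of real polynomials of weights $1,\dots,5$ have dimensions $2,4,6,9,12$. So for $k=1,2,3$ the map is onto the complex polynomials of weight $k$. After three such flows we have $\mu=O(\|x\|^4)$.

In the resulting chart write $\theta=e^{2\tilde U}\theta_0$. A dilation removes the constant term of $\tilde U$. The CR automorphisms generated by the kernel in weights 3 and 4 change $\tilde U$ at leading order by $\frac12\partial_t\phi$, which is an arbitrary linear function of $z$, respectively an arbitrary multiple of $t$. All these maps preserve the condition on $\mu$. So we can arrange that
\[
\tilde U=\alpha|z|^2+\re(\beta z^2)+U_3+O(\|x\|^4).
\]
The volume is $e^{4\tilde U}dx$, and the perimeter measure is $e^{3\tilde U}(1+O(|\mu|))\,dP_0$.

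The curvature and torsion at the origin involve the Taylor series of $\mu$ only up to weight 2. So they agree with those of $e^{2\tilde U}\theta_0$ for the flat CR structure. The transformation laws under a change of contact form (see the end of Section 2 in \cite{CYZ}) give, at the origin,
\[
W=-2(\mathring e_1^2+\mathring e_2^2)\tilde U=-8\alpha,\qquad\im A_{11}=\tfrac12(\mathring e_1^2-\mathring e_2^2)\tilde U=2\re\beta.
\]
Rotating the frame, we get $|A|=2|\beta|$. Every step can be made to depend smoothly on $p$ in a small open set. The bounds are then uniform because $M$ is compact.

\end{document}
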